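# Simple Models with Many States

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies agents who forecast with the $d$-state linear-Gaussian model that is closest to the truth in Kullback–Leibler divergence. Molavi (2022) solves their problem for $d=1$. For $d>1$, he restricts the agent to Markovian models and assumes a symmetric lag-one autocovariance. I remove both assumptions whenever the truth is a first-order vector autoregression: for every $d$, all best-fitting models are Markovian, and they are obtained by minimizing a determinant over subspaces. For general true processes, I show that best-fitting models reproduce the true variance, and I give a sharp bound on the cost of the Markov restriction. I also answer Molavi's open question. Exponential ergodicity does not make the best model Markovian for any $d\ge2$, and deciding whether it is Markovian is NP-hard.

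## 1. Introduction

A forecaster who can keep track of only a few state variables must decide what those states are for. She can use them to record features of today's data. She can also use them to filter the data, combining today's observation with older ones. Her choice determines which news moves her expectations and for how long.

Molavi (2022) studies this choice for an agent who adopts the *pseudo-true* $d$-state model, the one with the smallest Kullback–Leibler divergence rate from the truth. He characterizes the solution for $d=1$ and shows that it reproduces the true variance. Under a decay condition called exponential ergodicity, the one-state solution is also Markovian, so the agent does no filtering. For $d>1$, his Theorem 5 takes the Markov property as an assumption and requires a symmetric lag-one autocovariance. He asks whether exponential ergodicity justifies the first assumption.

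This paper treats the unrestricted problem for every $d$. The main result concerns true processes that follow a VAR(1), as the observable does in a linear economy whose state variables are all observed. For every such process, every pseudo-true $d$-state model is Markovian. No symmetry or decay condition is needed. The conclusion is not immediate, because the $d$ indices that the agent tracks are generally not Markovian themselves. Their lags help to predict them, and yet she ignores those lags.

Two further results cover general true processes. Pseudo-true models of every dimension match the true variance. Moreover, the improvement in fit from dropping the Markov restriction is at most a sum of $d$ terms, one for each of the $d$ largest partial canonical correlations of the truth. This bound is attained.

Finally, I identify the limits of these results. The answer to Molavi's question is negative for every $d\geq2$, and no faster rate of decay would change it. The VAR(1) hypothesis is necessary if the Markov property is to hold for all $d$. Molavi's eigenvector formula is valid without the Markov restriction when the truth is both a VAR(1) and time-reversible. If either of these two properties is dropped, computing the best fit is NP-hard.

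**Related Literature.** The closest work is Molavi (2022), whose Theorems 3–5 I extend. Molavi, Tahbaz-Salehi, and Vedolin (2024) apply a related framework to asset prices.

The determinant criterion below is the predictive information of Clark, Livezey, and Bouchard (2019) with a window of one period. Its eigenvector solution under time reversibility is known; see also Creutzig and Sprekeler (2008) and Tegmark (2019). Mo and Qin (2024) estimate vector autoregressions with the corresponding reduced dimension, and Deng, Mehta, and Meyn (2011) use a similar criterion to aggregate finite Markov chains. My contribution is to show that maximizing this criterion is optimal among all models with $d$ latent states, including those that filter.

The proofs borrow several ideas. Completing the data with the model's own conditional distribution of the latent state is the device behind the EM algorithm (Dempster, Laird, and Rubin, 1977; Neal and Hinton, 1998). The convex program used to match variances is a case of one in Ferrante, Masiero, and Pavon (2012). The split of a factor model into a dynamic part and white noise appears in Peña and Box (1987). Lai, Lim, and Ye (2024) prove that general quadratic optimization over subspaces is NP-hard; the particular objective here needs its own reduction.

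**Outline.** Section 2 sets up the problem. Section 3 characterizes pseudo-true models, and Section 4 gives the limits of the characterization. Section 5 draws behavioral implications. Section 6 concludes. Proofs are in the Appendix.

## 2. Framework

### 2.1 Environment

The observable $y_t\in\mathbb R^n$ is stationary, has mean zero, and has a spectral density $g$. Its autocovariances are $\Gamma_l=\mathbb E[y_ty_{t-l}']$, with $\Gamma_0$ nonsingular. The symbol $\int$ denotes the average over frequencies $\omega\in[-\pi,\pi]$, and densities are scaled so that $\Gamma_0=\int g$.

The agent's problem is invariant to invertible linear transformations (Molavi, 2022, Theorem 1). I therefore replace $y_t$ by $\Gamma_0^{-1/2}y_t$ and write
$$\Gamma_0=I,\qquad F\equiv\Gamma_1,\qquad C_l\equiv\tfrac12(\Gamma_l+\Gamma_l').$$
The spectral norm of $F$ satisfies $\|F\|_2\le1$.

The truth is a *VAR(1)* if $\Gamma_l=F^l$ for all $l\geq1$. It is *exponentially ergodic* if $\rho(C_l)\le\rho(C_1)^l$ for all $l\ge1$, where $\rho$ is the spectral radius. Let $\Sigma_1=I-FF'$ and $\Sigma_\infty$ be the error variances of the best linear forecasts of $y_{t+1}$ given $y_t$ and given the whole history, respectively. The truth is *regular* if $\Sigma_\infty$ is nonsingular. I assume regularity only where I say so.

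### 2.2 Simple Models

A *$d$-state model* $\theta=(A,B,Q,R)$ is the stationary process
$$z_t=Az_{t-1}+w_t,\qquad y_t=B'z_t+v_t.\tag{1}$$
Here $z_t\in\mathbb R^d$, $\rho(A)<1$, and $w_t\sim\mathcal N(0,Q)$ and $v_t\sim\mathcal N(0,R)$ are independent white noises with $Q\succ0$ and $R\succeq0$. Models with a singular variance of $y_t$ have infinite divergence from the truth and are discarded. Every remaining model has a smooth spectral density $f$ that is positive definite at all frequencies. I identify models that give $y$ the same law. A model is *Markovian* if $y_t$ is a Markov process under it.

The independence of $w$ and $v$ matters. Allowing them to be correlated gives a larger class, the one described through autocovariances in a footnote of Molavi (2022). His theorems and proofs concern the class (1), and so do mine.

### 2.3 The Measure of Fit

The *gain* of a model is its expected one-step log-likelihood minus that of the i.i.d. $\mathcal N(0,I)$ model:
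$$G(\theta)=-\frac12\int\left[\log\det f+\operatorname{tr}(f^{-1}g)-n\right].\tag{2}$$
When the true entropy rate is finite, the Kullback–Leibler divergence rate equals a constant minus $G(\theta)$. The gain remains well defined when the truth is not regular. I call a model *pseudo-true* if it attains
$$V_d\equiv\sup\{G(\theta):\theta\text{ is a }d\text{-state model}\}.$$

Throughout, $U$ denotes a matrix with $n$ rows and orthonormal columns. Define
$$A_U\equiv U'FU,\qquad J(U)\equiv-\tfrac12\log\det(I-A_UA_U'),\qquad\psi(a)\equiv-\tfrac12\log(1-a^2).$$
Thus $J(U)$ is the sum of $\psi$ over the singular values of $A_U$. Let $M_d\in[0,\infty]$ be the maximum of $J$ over matrices with $\min\{d,n\}$ columns, with $M_0=0$. When $J(U)<\infty$, let
$$\theta_U\equiv(A_U,\;U',\;I-A_UA_U',\;I-UU').$$
This Markovian model fits a VAR(1) to the indices $U'y_t$ and treats the remaining coordinates as white noise.

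## 3. Characterization of Pseudo-True Models

### 3.1 Variance and Attention

The first result holds for every true process and every $d$. Write $V_d(U)$ for the value of the agent's problem when the observable is $U'y_t$.

**Theorem 1.**

*(a) If a $d$-state model does not match the true variance of $y_t$, then some $d$-state model that does match it has a strictly larger gain. Hence every pseudo-true model satisfies $E^\theta[y_ty_t']=\Gamma_0$.*

*(b) If $d\le n$, then $V_d=\sup_UV_d(U)$, where $U$ has $d$ columns. A model is pseudo-true if and only if, for some $U$ attaining this supremum, it describes $U'y_t$ by a pseudo-true $d$-state model of that series and treats the orthogonal coordinates as independent standard white noise.*

Molavi proves variance matching for $d=1$, and for Markovian models under symmetry. The general reason is that adding a constant matrix to $f^{-1}$ does not increase the number of states. Part (b) says that the agent attends to $d$ indices and forecasts only those same indices. It leaves open whether she filters them.

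### 3.2 Pseudo-True Models of a VAR(1)

As a benchmark, I first record the solution of the Markov-restricted problem without symmetry.

**Proposition 1.** *For any true process, the supremum of $G$ over Markovian $d$-state models is $M_d$. If $M_d<\infty$, it is attained exactly by the models $\theta_U$ for which $U$ has $\min\{d,n\}$ columns and $J(U)=M_d$.*

The main result is that the Markov restriction does not bind when the truth is a VAR(1).

**Theorem 2.** *Suppose the truth is a VAR(1). Then $V_d=M_d$ for every $d$.*

*(a) If $\|F\|_2<1$ or $d=1$, pseudo-true $d$-state models exist and are all Markovian. They are exactly the models $\theta_U$ for which $U$ minimizes*
$$\det\left(I-U'FUU'F'U\right)$$
*among matrices with $\min\{d,n\}$ orthonormal columns. The agent's forecasts are*
$$E_t^\theta[y_{t+l}]=U(U'FU)^lU'y_t,\qquad l\geq1.\tag{3}$$

*(b) If $\|F\|_2=1$ and $d\ge2$, the gain is unbounded and no pseudo-true model exists.*

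The proof starts from an arbitrary model and takes the agent's smoothed estimate of her latent state. It regresses that estimate on $y_t$ under the true process, which produces at most $d$ indices. A VAR(1) in those indices fits at least as well as the original model. They generally differ from the indices that the original model tracks. So whatever the agent could gain by filtering, she can gain by redirecting her attention.

**Corollary 1.** *Suppose the truth is a VAR(1) and $d\le n$.*

*(a) If $d=1$, every pseudo-true model has forecasts $E_t^\theta[y_{t+l}]=a^luu'y_t$, where $a$ is an eigenvalue of $C_1$ of largest magnitude and $u$ is a corresponding unit eigenvector.*

*(b) If $F$ is symmetric, every pseudo-true model has forecasts $\sum_{i=1}^da_i^lu_iu_i'y_t$, where $a_1,\dots,a_d$ are $d$ eigenvalues of $F$ of largest magnitude and the $u_i$ are corresponding orthonormal eigenvectors.*

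*(c) If $F$ is normal and its eigenvalues, ordered by decreasing modulus, satisfy $|\lambda_d|>|\lambda_{d+1}|$, the pseudo-true model is unique. Its forecasts are $F^l\Pi y_t$, where $\Pi$ is the spectral projection for $\lambda_1,\dots,\lambda_d$.*

Part (a) is the formula of Molavi's Theorem 4, without exponential ergodicity. Part (b) is the formula of his Theorem 5, without the Markov restriction.

### 3.3 The Value of Filtering

For a regular process, write the eigenvalues of $\Sigma_1^{-1/2}\Sigma_\infty\Sigma_1^{-1/2}$ as $1-\pi_i^2$, with $1>\pi_1\ge\dots\ge\pi_n\ge0$. The $\pi_i$ are the partial canonical correlations between $y_{t+1}$ and the history before $t$, given $y_t$. They all vanish if and only if the truth is a VAR(1). Let
$$\Delta_d\equiv\sum_{i\le\min\{d,n\}}\psi(\pi_i).$$

**Theorem 3.** *For every regular true process and every $d$,*
$$M_d\le V_d\le M_d+\Delta_d.$$

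Thus the best Markovian model is within $\Delta_d$ of the optimum. The bound has at most $d$ terms, however many variables the agent observes, and each term is of second order in $\pi_i$. The next example shows that it is sharp.

**Example 1.** Let $d\le n$. Let the coordinates of $y_t$ be independent Gaussian series with autocorrelations $\kappa_i\alpha_i^l$ for $l\ge1$, where $\alpha_i\in(0,1)$ and $\kappa_i\in(0,1]$. Each is an AR(1) plus white noise. Suppose that $\kappa_i\alpha_i$ is nonincreasing in $i$ and that $\kappa_i=1$ for $i>d$.

Then $M_d=\sum_{i\le d}\psi(\kappa_i\alpha_i)$. The matrices $\Sigma_1$ and $\Sigma_\infty$ are diagonal, and they differ exactly in the coordinates with $\kappa_i<1$. Consider the $d$-state model that describes the first $d$ coordinates correctly and treats the others as white noise. Its gain is
$$-\frac12\sum_{i\le d}\log(\Sigma_\infty)_{ii}=M_d+\Delta_d.$$
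It attains the bound in Theorem 3 and is therefore pseudo-true.

## 4. Limits of the Characterization

### 4.1 Exponential Ergodicity

By Proposition 1, no pseudo-true model is Markovian when $V_d>M_d$.

**Theorem 4.**

*(a) For all $2\le d<n$, there is an exponentially ergodic Gaussian process, with all $\Gamma_l$ symmetric, for which the $d$-state models are misspecified, a pseudo-true model exists, and no pseudo-true model is Markovian.*

*(b) For all $d\ge2$ and $n\ge1$, there is a regular Gaussian process with $\Gamma_l=0$ for all $l\ge2$ and $V_d>M_d$.*

*(c) If the truth is regular and $d>n$, then $V_d=M_d$ if and only if the truth is a VAR(1).*

Part (a) answers Molavi's question. Part (b) shows that requiring faster decay would not help. Part (c) is a converse to Theorem 2: among regular processes, the Markov restriction is harmless for all $d$ exactly when the truth is a VAR(1).

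### 4.2 Computational Complexity

One might still hope for an eigenvector formula that covers all VAR(1) processes, or all processes with symmetric autocovariances. One might also hope for a tractable condition to replace exponential ergodicity. The next result rules out polynomial-time solutions to all three problems, unless P = NP. The input is $d\le n$ and a regular Gaussian process whose spectral density is a rational function of $e^{i\omega}$ with rational coefficients.

**Theorem 5.** *The following problems are NP-hard under polynomial-time Turing reductions:*

*(a) computing $V_d$ to within $n^{-60}$ when the truth is a VAR(1);*

*(b) computing $V_d$ to within $n^{-60}$ when all $\Gamma_l$ are symmetric;*

*(c) deciding whether some pseudo-true $d$-state model is Markovian when the truth is exponentially ergodic.*

## 5. Behavioral Implications

Consider agents whose actions are absolutely summable linear combinations of their forecasts, and suppose the truth is a VAR(1).

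### 5.1 Persistence and Comovement

By (3), the actions of agents who share a pseudo-true $d$-state model are linear functions of the same $d$ current indices $U'y_t$. If $F$ is symmetric, Corollary 1 identifies these as the most persistent components of the observable. Molavi's results on persistence bias and comovement (his Corollary 2 and Proposition 4) use only that forecast formula. They therefore hold for agents who are free to filter.

Without symmetry, agents with different values of $d$ may attend to unrelated variables.

**Example 2.** Let the truth be a Gaussian VAR(1) with
$$F=\begin{pmatrix}1/2&0&0\\0&0&-3/4\\0&3/4&0\end{pmatrix}.$$
This process is not exponentially ergodic, since $\rho(C_2)=9/16>\rho(C_1)^2$. By Corollary 1(a), a one-state agent tracks the first coordinate. By Corollary 1(c), a two-state agent tracks the other two. Their actions are independent at all leads and lags.

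### 5.2 Predetermined Variables

In many economies some observed variable, such as the capital stock, is an exact linear function of last period's observable. Then $\|F\|_2=1$. Corollary 1(a) still applies, so the one-state formula can be used in such an economy without checking any decay condition. With two or more states, Theorem 2(b) shows that there is no best model. The agent can raise her likelihood without bound by devoting two states to the accounting identity.

## 6. Conclusion

When the truth is a VAR(1), a limit on the number of states changes which variables an agent follows, but it never leads her to use their lags. For other processes, filtering can help, by no more than the bound in Theorem 3.

Two questions remain. I have not given conditions for the supremum $V_d$ to be attained for general true processes. Also, the hardness results let $d$ grow with $n$, so they leave room for an efficient test of the Markov property at a fixed value such as $d=2$.

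## Appendix: Proofs

### Preliminaries

The gain depends on the truth only through $g$, so I take the truth to be Gaussian. Write $h$ for differential entropy, $\bar h$ for the entropy rate, and $\mathcal I$ for mutual information. Empty vectors have entropy zero. The notation $a-b-c-e$ denotes a Markov chain. Note that $J(U)=\mathcal I(U'y_0;U'y_1)$.

I use the following standard facts (Hannan, 1970; Cover and Thomas, 2006).

1. For a smooth positive definite density $f$, the expected negative one-step log-likelihood of the Gaussian model $f$ under the density $g$ is
$$\mathcal L(g,f)=\tfrac12\int\left[\log\det(2\pi f)+\operatorname{tr}(f^{-1}g)\right].$$
Thus $G(\theta)=h(y_0)-\mathcal L(g,f)$. The entropy rate of a regular Gaussian process is $\frac12\int\log\det(2\pi e\,g)$.

2. A positive definite matrix trigonometric polynomial of degree at most one with real coefficients equals $(I-Ae^{-i\omega})^*Q^{-1}(I-Ae^{-i\omega})$ for real matrices with $\rho(A)<1$ and $Q\succ0$. Its inverse is therefore the density of a VAR(1). This is the matrix Fejér–Riesz theorem.

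3. If $\tilde a$ and $\tilde b$ are functions of $a$ and $b$, respectively, then $\mathcal I(\tilde a;\tilde b)\le\mathcal I(a;b)$. If the two are equal and finite, then $a-\tilde a-\tilde b-b$.

I also use a simple construction. A model $(A,B,Q,R)$ for $U'y_t$ has the *extension* $(A,BU',Q,URU'+I-UU')$ to $y_t$, which treats the other coordinates as independent standard white noise. The extension has the same gain.

**Lemma A.1.** *Under $P$, let $s_t$ be a centered stationary Gaussian Markov process with nondegenerate transition density $q$. Let $z_t=Ts_t$, with $T$ of full row rank, and suppose $s_0-z_0-z_1-s_1$ under $P$. Let $\tilde P$ be a centered stationary Gaussian law under which $s_0$ is nondegenerate. Then*
$$\tilde E[-\log q(s_1\mid s_0)]\ge h(s_0)-\mathcal I(z_0;z_1),$$
*where the right side is computed under $\tilde P$. If equality holds, then $s_0$ has the same law under $P$ and $\tilde P$, and so does $(z_0,z_1)$.*

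*Proof.* Change to linear coordinates $s=(z,u)$, which shifts both sides by the same constant. The chain gives $q(s_1\mid s_0)=q(z_1\mid z_0)q(u_1\mid z_1)$. By Gibbs' inequality, the left side is at least
$$h(z_1\mid z_0)+h(u_1\mid z_1)=h(s_0)-\mathcal I(z_0;z_1).$$
Equality forces both conditional laws to agree under $P$ and $\tilde P$. The common transition of $z$ is stable, since it has a stationary law and a positive definite innovation variance. Its stationary variance is therefore unique, and the claim follows. ∎

**Lemma A.2.** *Given a $d$-state model, there is a subvector $\xi_t$ of $z_t$ such that $s_t=(y_t,\xi_t)$ and the latent state $z_t$ satisfy the hypotheses on $P$ in Lemma A.1.*

*Proof.* Choose $\xi_t$ so that the components of $s_t$ form a basis for the span of the random variables in $(y_t,z_t)$. Then $z_t=Ts_t$, and $T$ has rank $d$ because $\operatorname{Var}(z_t)\succeq Q\succ0$. The Markov property and the chain follow from (1).

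Any linear combination of $s_1$ has the form $c'z_1+\tilde c'v_1$. Its variance given the past is $c'Qc+\tilde c'R\tilde c$. This vanishes only if $c=0$ and $R\tilde c=0$, in which case the combination is zero. So the transition is nondegenerate. ∎

Below, $f_s$ denotes the spectral density of $s$ under the model. It is smooth and positive definite.

### Proof of Theorem 1

**Part (a).** Let $X$ be real symmetric with $f^{-1}+X\succ0$ at all frequencies. I first show that $f_X\equiv(f^{-1}+X)^{-1}$ is the density of a $d$-state model.

Add $X$ to the $yy$ block of $f_s^{-1}$ and call the result $Z$. The Schur complement of its $\xi\xi$ block is $f^{-1}+X$. Hence $Z\succ0$, and under the density $Z^{-1}$ the process $y$ has density $f_X$.

Now use the coordinates $(z,u)$. Because $q(s_1\mid s_0)=q(z_1\mid z_0)q(u_1\mid z_1)$, only the $zz$ block of $f_s^{-1}$ depends on $\omega$, and it has degree at most one. The same is true of $Z$. Under $Z^{-1}$, the process $z$ has inverse density $Z_{zz}-Z_{zu}Z_{uu}^{-1}Z_{uz}$, so it is a VAR(1) by Fact 2. Also, $u_t+Z_{uu}^{-1}Z_{uz}z_t$ is white noise independent of $z$. Since $y_t$ is linear in $(z_t,u_t)$, it has the form (1).

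Since $\int g=I$, maximizing the gain of $f_X$ amounts to minimizing the convex function
$$\Lambda(X)=\operatorname{tr}X-\int\log\det(f^{-1}+X).$$
Consider $\Lambda$ on the closed set where $f^{-1}+X\succeq0$ at all frequencies. It is lower semicontinuous by Fatou's lemma. Let $c=\max_\omega\|f^{-1}\|_2$. On this set, $X+cI\succeq0$ and $\Lambda(X)\ge\operatorname{tr}X-\log\det(X+cI)$, so the sublevel sets are bounded. A minimizer $X^*$ therefore exists.

By convexity, $\Lambda(X^*+tI)$ is nondecreasing in $t>0$, which gives
$$\int\operatorname{tr}(f^{-1}+X^*+tI)^{-1}\le n.$$
Suppose $f^{-1}+X^*$ were singular at some $\omega_0$. Its smallest eigenvalue would be $O(|\omega-\omega_0|)$, and the integral would diverge as $t\downarrow0$. Hence $X^*$ is an interior point, and the gradient $I-\int f_X$ vanishes there. So $f_{X^*}$ matches the true variance. If $\int f\ne I$, the gradient at $X=0$ is nonzero, and $\Lambda(X^*)<\Lambda(0)$.

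**Part (b).** Extension gives $V_d\ge V_d(U)$ for every $U$. Conversely, let $\theta$ have variance $I$, and choose $U$ with $d$ columns whose range contains that of $B'$. Under $\theta$, the process $(I-UU')y_t=(I-UU')v_t$ is white noise. It is uncorrelated with $U'y_\tau$ for $\tau\neq t$ by (1), and for $\tau=t$ because the variance is $I$. Hence $\theta$ is the extension of a $d$-state model for $U'y_t$, and $G(\theta)\le V_d(U)$. Together with part (a), this gives both claims. ∎

### Proof of Proposition 1

For $r\in(0,1)$, consider the Markovian model $(rA_U,U',I-r^2A_UA_U',I-UU')$. The true variance of its forecast error for $U'y_1$ is
$$I-(2r-r^2)A_UA_U'\preceq I-r^2A_UA_U'.$$
Its gain is therefore at least $-\frac12\log\det(I-r^2A_UA_U')$, which tends to $J(U)$ as $r\uparrow1$. If $J(U)<\infty$, setting $r=1$ gives $G(\theta_U)=J(U)$.

Next, suppose $U$ is obtained from $U_0$ by adding columns. Then $A_{U_0}$ is a submatrix of $A_U$, so its singular values are dominated by those of $A_U$, and $J(U)\ge J(U_0)$. If the two values are equal and finite, the two matrices have the same Frobenius norm. The added entries are then zero. Thus
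$$J(U)=J(U_0)<\infty\quad\Longrightarrow\quad\theta_U=\theta_{U_0}.\tag{A.1}$$

Finally, let $\theta$ be any Markovian $d$-state model, with variance $S$. Let $U_0$ be an orthonormal basis of the range of $S^{-1}B'$, and set $x_t=U_0'y_t$. Under $\theta$, the combinations $c'y_t$ with $Bc=0$ are white noise, uncorrelated with $x$ at all dates. Together with $x_t$ they span $y_t$. Hence $y_0-x_0-x_1-y_1$ under $\theta$, and Lemma A.1 gives $G(\theta)\le J(U_0)\le M_d$.

If $G(\theta)=M_d$, the equality case of the lemma shows that $y_0$ and $(x_0,x_1)$ have their true laws under $\theta$. So $\theta=\theta_{U_0}$, and (A.1) completes the proof. ∎

### Proof of Theorems 2 and 3

Proposition 1 gives $V_d\ge M_d$. For the upper bound, suppose the truth is regular or is a VAR(1), and set $\Delta_d=0$ in the second case. Fix a $d$-state model $\theta$, and take $s_t=(y_t,\xi_t)$ and $z_t=Ts_t$ from Lemma A.2.

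**Step 1: A hybrid law.** Under $\theta$, project $\xi_t$ on the entire path of $y$:
$$\xi_t=\sum_{j\in\mathbb Z}\Psi_jy_{t-j}+\nu_t.\tag{A.2}$$
The transfer function $\Psi=(f_s)_{\xi y}f^{-1}$ is smooth, so the $\Psi_j$ are absolutely summable. The residual $\nu$ is independent of $y$ and has a smooth positive definite density $f_\nu$.

Define $\tilde P$ as follows. Give $y$ its true law, draw $\nu$ independently with density $f_\nu$, define $\xi$ by (A.2), and set $z_t=Ts_t$. Entropies are computed under $\tilde P$ unless marked otherwise. The densities of $s$ under $\theta$ and $\tilde P$ are
$$f_s=N\operatorname{diag}(f,f_\nu)N^*,\qquad g_s=N\operatorname{diag}(g,f_\nu)N^*,\qquad N=\begin{pmatrix}I&0\\\Psi&I\end{pmatrix}.$$
Since $\det N=1$,
$$\mathcal L(g_s,f_s)=\mathcal L(g,f)+\bar h(\nu).\tag{A.3}$$
Applying Lemma A.1 to the left side yields
$$G(\theta)\le\mathcal I(z_0;z_1)+\bar h(\nu)-h(\xi_0\mid y_0).\tag{A.4}$$

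**Step 2: The entropy of the residual.** I claim that
$$\bar h(\nu)\le h(\xi_0,\xi_1\mid y_0,y_1)-h(\xi_0\mid y_0)+\Delta_d.\tag{A.5}$$
The conditional entropies here are finite, because $f_\nu$ is positive definite.

Suppose first that the truth is regular. By Fact 1, $\bar h(\nu)=\bar h(s)-\bar h(y)$. Moreover,
$$\bar h(y)=h(y_1\mid y_0)-\sum_{i=1}^n\psi(\pi_i),\qquad\bar h(s)=h(s_1\mid s_0)-\mathcal I(s_1;s_{<0}\mid s_0),$$
and the chain rule gives
$$h(s_1\mid s_0)-h(y_1\mid y_0)=h(\xi_0,\xi_1\mid y_0,y_1)-h(\xi_0\mid y_0).$$
It remains to show that $\mathcal I(s_1;s_{<0}\mid s_0)\ge\sum_{i>d}\psi(\pi_i)$.

This is trivial if $d\ge n$. Otherwise, since $\xi_0$ has at most $d$ components, there is a matrix $W$ with $n-d$ orthonormal columns such that
$$\zeta=W'\Sigma_1^{-1/2}(y_1-Fy_0)$$
is uncorrelated with $\xi_0$. It is also uncorrelated with $y_0$, so it is independent of $s_0$. Therefore
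$$\mathcal I(s_1;s_{<0}\mid s_0)\ge\mathcal I(\zeta;s_{<0}\mid s_0)=\mathcal I(\zeta;s_{\le0})\ge\mathcal I(\zeta;y_{\le0}).$$
The last term equals $-\frac12\log\det(W'\Sigma_1^{-1/2}\Sigma_\infty\Sigma_1^{-1/2}W)$. By eigenvalue interlacing, this determinant is at most $\prod_{i>d}(1-\pi_i^2)$. This proves (A.5) in the regular case.

Now let the truth be any VAR(1). Replace $F$ by $rF$ with $r\in(0,1)$, keeping $\Gamma_0=I$, $\Psi$, and $f_\nu$ fixed. The new truth is regular and has $\Delta_d=0$. Let $C$ be the regression coefficient of $(\xi_0,\xi_1)$ on $(y_0,y_1)$ at $r=1$. The regular case gives
$$\bar h(\nu)+h_r(\xi_0\mid y_0)\le h_r(\xi_0,\xi_1\mid y_0,y_1)\le h_r\big((\xi_0,\xi_1)-C(y_0,y_1)\big).$$
All covariances converge as $r\uparrow1$, because the $\Psi_j$ are absolutely summable. Taking limits in the two outer expressions gives (A.5).

**Step 3: The new indices.** Let $U_0$ be an orthonormal basis of the row space of the regression coefficient of $z_t$ on $y_t$ under $\tilde P$. It has at most $\min\{d,n\}$ columns. Define
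$$x_t=U_0'y_t,\qquad\varepsilon_t=\xi_t-\tilde E[\xi_t\mid y_t].$$
Then $\varepsilon_t$ is independent of $y_t$. Also, $z_t$ is a linear function of $(x_t,\varepsilon_t)$: its projection on $y_t$ is linear in $x_t$, and the remainder is linear in $\varepsilon_t$.

If $J(U_0)=\infty$, then $M_d=\infty$ and the upper bound is trivial. Otherwise, (A.4) and (A.5) give
$$\begin{aligned}
G(\theta)-\Delta_d&\le\mathcal I(z_0;z_1)+h(\varepsilon_0,\varepsilon_1\mid y_0,y_1)-2h(\varepsilon_0)\\
&\le\mathcal I(x_0,\varepsilon_0;x_1,\varepsilon_1)+h(\varepsilon_0,\varepsilon_1\mid x_0,x_1)-2h(\varepsilon_0)\\
&=\mathcal I(x_0;x_1)=J(U_0)\le M_d.
\end{aligned}\tag{A.6}$$
The second line uses Fact 3 and the fact that conditioning on less raises entropy. The third uses $h(x_t,\varepsilon_t)=h(x_t)+h(\varepsilon_t)$. This proves Theorem 3 and the identity $V_d=M_d$ in Theorem 2.

**Step 4: Every maximizer is Markovian.** Let the truth be a VAR(1), and suppose $G(\theta)=M_d<\infty$. Then (A.4) and all the inequalities in (A.6) are equalities.

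By Lemma A.1, $s_0$ and $(z_0,z_1)$ have the same laws under $\theta$ as under $\tilde P$. In particular, $\theta$ has variance $I$. The function $\log q(s_1\mid s_0)$ is the sum of a function of $(z_0,z_1)$ and a function of $s_1$. It therefore has the same expectation under both laws. By (A.3), $\mathcal L(g,f)=\mathcal L(f,f)$, and so
$$G(\theta)=\mathcal I^\theta(y_{\le0};y_1).\tag{A.7}$$

Equality in (A.6) also gives $\mathcal I(z_0;z_1)=\mathcal I(x_0,\varepsilon_0;x_1,\varepsilon_1)$. By Fact 3, $x_0-z_0-z_1-x_1$ under $\tilde P$. The same chain holds under $\theta$ by Lemma A.2, and each adjacent pair has the same law under the two measures. Hence $(x_0,x_1)$ has its true law under $\theta$, and
$$G(\theta)=J(U_0)=\mathcal I^\theta(x_0;x_1).\tag{A.8}$$

By (A.7), (A.8), and Fact 3, $y_{\le0}-x_0-x_1-y_1$ under $\theta$. Since $y_1$ and $(x_0,x_1)$ have their true laws, this says that $\theta=\theta_{U_0}$. So $\theta$ is Markovian. Proposition 1 then identifies all the maximizers, and (3) is the forecast of $\theta_U$.

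**Step 5: Finiteness.** If $\|F\|_2<1$, then $M_d<\infty$. Also $M_1<\infty$ always: if $|u'Fu|=1$ for a unit vector $u$, then $u'y_{t+1}=\pm u'y_t$, which is impossible for a process with a spectral density.

If $\|F\|_2=1$ and $d\ge2$, choose a unit vector $u$ with $|Fu|=1$, and let the range of $U$ contain $u$ and $Fu$. Then $\|A_U\|_2=1$, so $M_d=\infty$. Every model has finite gain, so none is pseudo-true. ∎

### Proof of Corollary 1

For $d=1$, $J(u)=\psi(u'C_1u)$, which gives (a).

In (b) and (c), $F$ is normal and $F^l=\Gamma_l\to0$, so $\|F\|_2<1$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $F$. They dominate those of $A_U$, so $J(U)\le\sum_{i\le d}\psi(\sigma_i)$. The subspaces in the statement attain this bound.

Conversely, suppose $U$ attains it, and let $\Pi=UU'$. Then $A_U$ has singular values $\sigma_1,\dots,\sigma_d$. In the Frobenius norm,
$$\|\Pi F\Pi\|^2=\sum_{i\le d}\sigma_i^2\ge\max\{\|F\Pi\|^2,\|\Pi F\|^2\}.$$
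Hence $F\Pi=\Pi F\Pi=\Pi F$. The range of $U$ is thus an invariant subspace carrying $d$ eigenvalues of largest modulus. The formulas follow from (3). ∎

### Proof of Theorem 4

**Part (a).** In Example 1, take $\alpha_i=1/2$ for $i\le d$ and $\alpha_i=1/8$ for $i>d$. Take $\kappa_i=1/2$ for $2\le i\le d$ and $\kappa_i=1$ otherwise. Then $\rho(C_l)=2^{-l}$, so the process is exponentially ergodic. The $d$-state models are misspecified because $\Gamma_1$ has rank $n>d$. The example exhibits a pseudo-true model, and $V_d-M_d=\Delta_d>0$.

**Part (c).** One direction is Theorem 2. For the other, suppose the truth is not a VAR(1). Then $e_t=y_t-Fy_{t-1}$ is correlated with $y_{t-l}$ for some $l\ge2$. So the power series $\sum_{j\ge0}b^j\mathbb E[e_ty_{t-2-j}']$ is not identically zero. Choose $b\in(0,1)$ and $c\in\mathbb R^n$ such that
$$\mu\equiv\mathbb E[e_t\zeta_{t-1}]\ne0,\qquad\text{where }\zeta_t=\sum_{j\ge0}b^jc'y_{t-1-j}.$$
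Consider the $(n+1)$-state model with $B'=(I\;\;0)$, $R=0$, and
$$A=\begin{pmatrix}F&\gamma\\c'&b\end{pmatrix},\qquad Q=\operatorname{diag}(\Sigma_1,\sigma^2).$$
Regularity gives $\|F\|_2<1$, so $\rho(A)<1$ for small $\gamma\in\mathbb R^n$. As $\sigma\downarrow0$, the density converges uniformly to $W^{-1}\Sigma_1(W^*)^{-1}$, where
$$W(\lambda)=I-\lambda F-\frac{\lambda^2\gamma c'}{1-b\lambda},\qquad\lambda=e^{-i\omega}.$$
The function $\det W(\lambda)=\det(I-\lambda A)/(1-b\lambda)$ has no zeros in the closed unit disk and equals one at the origin. Hence $\int\log|\det W|=0$. The filter $W$ maps $y_t$ to $e_t-\gamma\zeta_{t-1}$, and $M_d=-\frac12\log\det\Sigma_1$. By (2), the gain converges to
$$M_d+\gamma'\Sigma_1^{-1}\mu-\tfrac12\mathbb E[\zeta_t^2]\,\gamma'\Sigma_1^{-1}\gamma.$$
This exceeds $M_d$ when $\gamma$ is a small positive multiple of $\mu$. Extra states can be left unused, so $V_d\ge V_{n+1}>M_d$.

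**Part (b).** Let the first coordinate be an invertible MA(1) with autocorrelation $a\ne0$, and let the others be independent white noise. Then $M_d=\psi(a)$. By part (c) with $n=1$, some two-state model of the first coordinate has a gain above $\psi(a)$. Its extension has the same gain. ∎

### Proof of Theorem 5

Finding the maximum cut of an unweighted graph is NP-hard (Garey, Johnson, and Stockmeyer, 1976). By doubling the number of vertices with isolated ones, so is finding the largest number $b^*$ of edges cut by a partition into two equal halves.

Fix a graph with adjacency matrix $(a_{ij})$ on an even number $m$ of vertices, which may be assumed large. The norm $\|\cdot\|$ is the Frobenius norm, and constants in $O(\cdot)$ are absolute. Set
$$\delta=m^{-8},\qquad\eta=m^{-21},\qquad E_1=1,\qquad E_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
For $r\in\{1,2\}$, define $rm\times rm$ matrices with $r\times r$ blocks by
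$$K=\operatorname{diag}(E_r,2E_r,\dots,mE_r),\qquad H_{ij}=\delta|i-j|a_{ij}I_r,\qquad S=H-K'K.$$
Since $K$ is symmetric or skew-symmetric, every $\Pi=UU'$ satisfies
$$\Phi(\Pi)\equiv\operatorname{tr}(\Pi H)-\tfrac12\|\Pi K-K\Pi\|^2=\operatorname{tr}(U'SU)+\|U'KU\|^2.\tag{A.9}$$

I first prove two lemmas.

**Lemma A.3.** *The maximum of $\Phi$ over orthogonal projections of rank $rm/2$ is $r\delta^2\,(b^*+O(1/m))$.*

*Proof.* Let $\Pi$ be a maximizer. Write $\Pi=D+X$, where $D=\operatorname{diag}(p_iI_r)$ and $p_i=\operatorname{tr}(\Pi_{ii})/r\in[0,1]$.

The $(i,j)$ block of $\Pi K-K\Pi$ is $jX_{ij}E_r-iE_rX_{ij}$. For $i\ne j$, its norm is at least $|i-j|\|X_{ij}\|$. For $i=j$, the block $X_{ii}$ is symmetric and traceless, so it anticommutes with $E_r$ and the norm is $2i\|X_{ii}\|$. Consequently, $\|\Pi K-K\Pi\|\ge\|X\|$ and
$$\Phi(\Pi)\le\sum_{i<j}\left[2\delta|i-j|a_{ij}\operatorname{tr}X_{ij}-(i-j)^2\|X_{ij}\|^2\right].\tag{A.10}$$
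Each summand is at most $r\delta^2a_{ij}$, because $\operatorname{tr}X_{ij}\le\sqrt r\|X_{ij}\|$.

A projection onto $m/2$ coordinate blocks has $\Phi=0$. Hence $0\le\Phi(\Pi)\le\|H\|\|X\|-\frac12\|X\|^2$, and so $\|X\|\le2\|H\|=O(\delta m^2)$. The identity $\Pi^2=\Pi$ gives
$$rp_i(1-p_i)=\operatorname{tr}\big((X^2)_{ii}\big),\qquad(1-p_i-p_j)X_{ij}=(X^2)_{ij}\quad(i\ne j).$$
By the first equation, each $p_i$ is within $O(\delta^2m^4)$ of $0$ or $1$. Since $\sum_ip_i=m/2$, rounding the $p_i$ splits the vertices into equal halves. By the second equation, $\|X_{ij}\|=O(\delta^2m^4)$ when $i$ and $j$ lie in the same half. Such pairs contribute at most $O(\delta^3m^7)=O(\delta^2/m)$ to (A.10). The other pairs contribute at most $r\delta^2b^*$.

For the lower bound, let $D$ project onto the blocks in one half of an optimal partition. Set $X_{ij}=\delta a_{ij}I_r/|i-j|$ for $i,j$ in opposite halves, and $X_{ij}=0$ otherwise. Substituting in the definition of $\Phi$ gives $\Phi(D+X)=r\delta^2b^*$. The matrix $Y=XD-DX$ is skew-symmetric and satisfies $YD-DY=X$. Therefore $e^YDe^{-Y}$ is a projection of the required rank within $O(\|X\|^2)=O(\delta^2m^2)$ of $D+X$. Since $\|H\|=O(\delta m^2)$, $\|K\|_2=m$, and $\|XK-KX\|=O(\delta m)$, this changes $\Phi$ by $O(\delta^3m^4)$. ∎

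Write $M_d(F)$ to show the dependence of $M_d$ on $F$.

**Lemma A.4.** *If $F$ is $n\times n$ with $\|F\|_2<1$, $|\alpha|<1$, and $1\le d\le n$, then*
$$M_d(F\oplus\alpha)=\max\{M_d(F),\;M_{d-1}(F)+\psi(\alpha)\}.$$

*Proof.* Both values on the right are attainable. Given any $U$ with $n+1$ rows and $d$ columns, rotate its columns so that at most the first has a nonzero last entry. That column can be written as $(\sqrt t\,u,\sqrt{1-t})$, with $t\in[0,1]$ and $u$ a unit vector orthogonal to the other columns. As $t$ varies, the compression of $F\oplus\alpha$ has the form
$$A(t)=\begin{pmatrix}ta+(1-t)\alpha&\sqrt t\,b'\\\sqrt t\,c&A_2\end{pmatrix}.$$
Now $\det(I-AA')=\det\left(\begin{smallmatrix}I&A\\A'&I\end{smallmatrix}\right)$. Taking the Schur complement of $\left(\begin{smallmatrix}I&A_2\\A_2'&I\end{smallmatrix}\right)$ expresses this as $\det(I-A_2A_2')\det Z(t)$, where $Z(t)$ is a positive definite $2\times2$ matrix that is affine in $t$. Thus $J$ is convex in $t$. At $t=1$ it is at most $M_d(F)$, and at $t=0$ it is at most $M_{d-1}(F)+\psi(\alpha)$. ∎

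**Part (a).** Take $r=2$, $n=2m$, and the VAR(1) with
$$F=\tfrac12I+\eta K+\eta^2S.$$
Write $K_U=U'KU$ and $S_U=U'SU$. Since $K_U$ is skew-symmetric,
$$A_UA_U'=\tfrac14I+\eta^2(S_U+K_UK_U')+O(\eta^3m^3)$$
in spectral norm. By (A.9), any $U$ with $k$ columns satisfies
$$J(U)=k\psi(\tfrac12)+\tfrac23\eta^2\Phi(UU')+O(\eta^3m^4).\tag{A.11}$$
Theorem 2 and Lemma A.3 give
$$V_m=M_m(F)=m\psi(\tfrac12)+\tfrac43m^{-58}\big(b^*+O(1/m)\big).\tag{A.12}$$
Knowing $V_m$ to within $n^{-60}$ therefore determines the integer $b^*$.

**Part (b).** Take $r=1$, $n=m$, and $d=m/2$. Let $\phi=3/(5-4\cos\omega)$ be the density of a unit-variance AR(1) with coefficient $1/2$. Then
$$\int\phi=1,\qquad\int\phi^2=\int\phi^{-1}=\tfrac53,\qquad\int\phi^{-2}=\tfrac{11}3,\qquad\int\log\phi=\log\tfrac34.$$
So $\chi\equiv\phi+\phi^{-1}-\frac83$ satisfies $\int\chi=\int\phi\chi=0$ and $\int\chi^2=\frac29$. Let the true density be
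$$g=\phi\left[I+\eta\chi K+\tfrac16\eta^2(1-\phi^{-1})S\right].$$
It is positive definite, symmetric, and even in $\omega$, and $\int g=I$. Hence all $\Gamma_l$ are symmetric. The density of $U'y_t$ is $g_U=U'gU$. Expanding the logarithm and using (A.9),
$$-\frac12\int\log\det g_U=d\psi(\tfrac12)+\tfrac1{18}\eta^2\Phi(UU')+O(\eta^3m^4).\tag{A.13}$$
The gain of a model $f$ for $U'y_t$ equals (A.13) minus the nonnegative quantity
$$\frac12\int\left[\operatorname{tr}(f^{-1}g_U)-\log\det(f^{-1}g_U)-d\right].\tag{A.14}$$
Now consider
$$f=\left[\phi^{-1}\left(I+\tfrac83\eta K_U\right)-\eta K_U\right]^{-1}+\eta K_U.$$
By Fact 2 and $K_U\succ0$, this is the density of a $d$-state model. In spectral norm,
$$f=\phi(I+\eta\chi K_U)+O(\eta^2m^2)=g_U+O(\eta^2m^2),$$
so (A.14) is $O(\eta^4m^5)$. Thus $V_d(U)$ has the expansion on the right side of (A.13), uniformly in $U$. Theorem 1(b) and Lemma A.3 give
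$$V_d=d\psi(\tfrac12)+\tfrac1{18}m^{-58}\big(b^*+O(1/m)\big),$$
which again determines $b^*$.

**Part (c).** Take $F$ from part (a), so that $\|F\|_2<3/4$, and write $M_k=M_k(F)$. By (A.11), for $1\le k\le2m$ there is $\alpha_k\in(\frac14,\frac34)$ with $M_k-M_{k-1}=\psi(\alpha_k)$. I show that answers to the decision problem locate each $\alpha_k$ with $k\le m$.

Let $\tau=m^{-62}$, $\kappa=1-\tau$, and $\alpha\in[\frac14,\frac34]$. Consider the Gaussian process with unit variance and
$$\Gamma_l=F^l\oplus\kappa\alpha^l\oplus(3/4)^l,\qquad l\ge1.$$
It is regular and exponentially ergodic, with $\rho(C_l)=(3/4)^l$. Ask whether some pseudo-true $(k+1)$-state model is Markovian. By Lemma A.4 and $\alpha_{k+1}<3/4$, the best Markovian gain is
$$\psi(\tfrac34)+\max\{M_k,\;M_{k-1}+\psi(\kappa\alpha)\}.\tag{A.15}$$

*If $\alpha\le\alpha_k$, the answer is yes.* The observable has the form $W'Y_t$, where $W$ has orthonormal columns and $Y_t$ is a unit-variance VAR(1) with matrix $F\oplus\alpha\oplus0\oplus\frac34$. Any model for the observable extends to $Y_t$ with the same gain. By Theorem 2 and Lemma A.4, that gain is at most
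$$\psi(\tfrac34)+\max\{M_k,\;M_{k-1}+\psi(\alpha)\}=\psi(\tfrac34)+M_k,$$
which equals (A.15).

*If $\kappa\alpha\ge\alpha_k$, the answer is no.* Use an optimal Markovian model with $k-1$ states for the first block, and one state each to describe the last two coordinates exactly. The coordinate with autocorrelations $\kappa\alpha^l$ is not an AR(1), so its exact model has a gain above $\psi(\kappa\alpha)$. The total gain therefore exceeds (A.15).

Now query every $\alpha$ on a grid of mesh $\tau$ in $[\frac14,\frac34]$, starting at $\frac14$. The largest grid point with answer yes is within $\tau$ of $\alpha_k$. Polynomially many queries thus give $M_m=\sum_{k\le m}\psi(\alpha_k)$ to within $O(m^{-61})$. By (A.12), this determines $b^*$. ∎
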